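\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\bR{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\Div{\operatorname{div}}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Green functions via a mean value formula]{Green functions of conormal derivative problems for Stokes systems via a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Choi, Dong, and Kim on the existence of the Green function for stationary Stokes systems with the conormal derivative boundary condition, and on its interior and global estimates.
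We approximate the Dirac mass by a kernel that reproduces local solutions of the adjoint system.
The resulting approximated Green function equals the Green function outside a small ball, so the bounds for both velocity and pressure follow from the energy estimate.
The proof also gives the symmetry relation at every pair of distinct points, and the global estimates without any measure condition on the domain.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper deals with the Green function of the stationary Stokes system under the conormal derivative boundary condition in a bounded domain $\Omega\subset\bR^d$, $d\ge3$.
Summing over repeated indices, we write
$$
\cL u=D_\alpha(A^{\alpha\beta}D_\beta u),\qquad \cB u=A^{\alpha\beta}D_\beta u\,\nu_\alpha,
$$
where $u$ takes values in $\bR^d$ and $\nu$ is the outward unit normal.
The $A^{\alpha\beta}$ are measurable $d\times d$ matrix-valued functions such that, for some $\lambda\in(0,1]$,
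\begin{equation}\label{ell}
|A^{\alpha\beta}|\le\lambda^{-1},\qquad
A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\lambda\sum_{\alpha=1}^d|\xi_\alpha|^2
\quad\text{for all }\xi_1,\dots,\xi_d\in\bR^d.
\end{equation}
The Green function consists of a $d\times d$ matrix $G(x,y)$ and a row vector $\Pi(x,y)$ which formally satisfy
$$
\left\{
\begin{aligned}
\Div G(\cdot,y)=0&\quad\text{in }\Omega,\\
\cL G(\cdot,y)+\nabla\Pi(\cdot,y)=-\delta_yI+|\Omega|^{-1}I&\quad\text{in }\Omega,\\
\cB G(\cdot,y)+\nu\Pi(\cdot,y)=0&\quad\text{on }\partial\Omega.
\end{aligned}
\right.
$$

Choi, Dong, and Kim \cite{CDK} constructed $(G,\Pi)$ assuming only a Sobolev--Poincar\'e inequality in $\Omega$ and interior continuity and boundedness of weak solutions.
They proved the bound $|G(x,y)|\le C|x-y|^{2-d}$ and scale invariant integral estimates for $G$, $DG$, and $\Pi$ when the pole is away from the boundary.
They extended the pointwise bound to all poles when solutions are locally bounded up to the boundary, and the integral estimates when $\Omega$ also satisfies an exterior measure condition.
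Our aim is a simpler proof of these results.
It gives slightly stronger statements; see Theorems \ref{T1} and \ref{T2} and Remark \ref{R1}.

The proof in \cite{CDK} follows the method of Gr\"uter--Widman \cite{GW}, Hofmann--Kim \cite{HK}, and Kang--Kim \cite{KK}.
One replaces $\delta_y$ by the normalized characteristic function of a small ball, estimates the solutions uniformly in the radius, and extracts a weak limit.
For Neumann functions of elliptic systems see \cite{CSK}, and for the Dirichlet problem and the fundamental solution of Stokes systems see \cite{CL,CY}.
The two dimensional conormal problem is treated by the same method in \cite{CK}.
Most of the work in \cite{CDK} goes into the uniform estimates.
They require an $L_1$--$L_\infty$ estimate for solutions, Caccioppoli inequalities, and pressure estimates on annuli, the last two both in the interior and at the boundary.

We avoid these steps by choosing a different approximation of $\delta_y$.
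Local boundedness says that $u\mapsto u^k(y)$ is a bounded functional, for the norm of $L_2(B_r(y))$, on solutions of the adjoint system in $B_r(y)$.
So there is a function $\psi_r$ with $\|\psi_r\|_{L_2}\le Cr^{-d/2}$ for which these solutions satisfy the mean value formula
$$
u^k(y)=\int_{B_r(y)}\psi_r\cdot u\,dx.
$$
We use $\psi_r$ as the source.
By duality, the velocity and pressure that it generates do not change outside $B_r(y)$ when $r$ is decreased.
They therefore \emph{are} the Green function there, and their energy estimate is the desired estimate for $(G,\Pi)$ outside $B_r(y)$.
The classical model is Newton's theorem that a uniform ball and a point of the same mass have the same exterior potential.

The ingredients have a long history.
The function $\psi_r$ is a reproducing kernel of Bergman type; see Aronszajn \cite{Ar}.
Kernel functions and the Hahn--Banach theorem were used for existence theorems of potential theory by Garabedian--Schiffer \cite{GS} and Lax \cite{Lax}.
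Ros\'en \cite{Ro} and Barton \cite{Ba} constructed fundamental solutions of elliptic systems with rough coefficients by representing point evaluation through duality.
Estimating a Green function by means of the adjoint problem is a basic step in \cite{HK,KK,CDK}, and in \cite{CK} this is done for the gradient and the pressure as well.
Our contribution is to take the local reproducing kernel as the approximate Dirac mass, and to exploit the exact agreement that results.
The proofs below use no result from these papers.
They rely only on the Lax--Milgram, Riesz representation, Plancherel, and Lebesgue differentiation theorems.

Section \ref{S2} contains the hypotheses and the statements, and Section \ref{S3} two standard lemmas.
The approximated Green functions are introduced in Section \ref{S4}, and the theorems are proved in Section \ref{S5}.

\section{Main results}\label{S2}

We fix a bounded domain $\Omega\subset\bR^d$, $d\ge3$, and put
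$$
\Omega_r(x)=\Omega\cap B_r(x),\qquad (u)_\Omega=\frac1{|\Omega|}\int_\Omega u\,dx,\qquad
2^*=\frac{2d}{d-2},\qquad 2_*=\frac{2d}{d+2}.
$$
A tilde, as in $\tilde W^1_q(\Omega)$ or $\tilde L_q(\Omega)$, denotes the subspace of functions with $(u)_\Omega=0$.
The operators $\cL^*$ and $\cB^*$ are obtained by replacing $A^{\alpha\beta}$ with $(A^{\beta\alpha})^\top$, which preserves \eqref{ell}.
We set
$$
a(u,\phi)=\int_\Omega A^{\alpha\beta}D_\beta u\cdot D_\alpha\phi\,dx.
$$

By \emph{data} we mean a triple $F=(f,f_\alpha,g)$ with $f\in L_{2_*}(\Omega)^d$, $f_1,\dots,f_d\in L_2(\Omega)^d$, and $g\in L_2(\Omega)$.
The sum of the corresponding norms is denoted by $\|F\|$.
We call $P(F)$ the problem
$$
\left\{
\begin{aligned}
\Div u=g&\quad\text{in }\Omega,\\
\cL u+\nabla p=f-(f)_\Omega+D_\alpha f_\alpha&\quad\text{in }\Omega,\\
\cB u+p\nu=f_\alpha\nu_\alpha&\quad\text{on }\partial\Omega.
\end{aligned}
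\right.
$$
A solution is a pair $(u,p)\in\tilde W^1_2(\Omega)^d\times L_2(\Omega)$ such that $\Div u=g$ a.e.\ and
\begin{equation}\label{weak}
a(u,\phi)+\int_\Omega p\Div\phi\,dx
=\int_\Omega\big(-(f-(f)_\Omega)\cdot\phi+f_\alpha\cdot D_\alpha\phi\big)\,dx
\end{equation}
for all $\phi\in W^1_2(\Omega)^d$.
The adjoint problem $P^*(F)$ has $\cL^*$, $\cB^*$ in place of $\cL$, $\cB$, that is, $a(\phi,u)$ in place of $a(u,\phi)$ in \eqref{weak}.

The following definition and the three assumptions below are those of \cite{CDK}.
We write $G^{\cdot k}$ for the $k$-th column of $G$.

\begin{definition}\label{D1}
A pair $(G,\Pi)$ is a \emph{Green function} of $\cL$ in $\Omega$ if the following hold.
\begin{enumerate}[$(a)$]
\item For all $y\in\Omega$ and $r>0$, the entries of $G(\cdot,y)$ belong to $\tilde W^1_1(\Omega)\cap W^1_2(\Omega\setminus\overline{B_r(y)})$, and those of $\Pi(\cdot,y)$ to $L_1(\Omega)\cap L_2(\Omega\setminus B_r(y))$.
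\item For all $y\in\Omega$ and $k\in\{1,\dots,d\}$, we have $\Div G^{\cdot k}(\cdot,y)=0$ a.e., and
$$
a(G^{\cdot k}(\cdot,y),\phi)+\int_\Omega\Pi^k(\cdot,y)\Div\phi\,dx=\phi^k(y)-(\phi^k)_\Omega
$$
for all $\phi\in W^1_\infty(\Omega)^d\cap C(\Omega)^d$.
\item If $f\in\tilde L_\infty(\Omega)^d$, $g\in L_\infty(\Omega)$, and $(u,p)$ solves $P^*(f,0,g)$, then
$$
u(y)=-\int_\Omega G(x,y)^\top f(x)\,dx+\int_\Omega\Pi(x,y)^\top g(x)\,dx\quad\text{for a.e. }y\in\Omega.
$$
\end{enumerate}
Green functions of $\cL^*$ are defined by exchanging $\cL$ and $\cL^*$.
\end{definition}

\begin{assumption}\label{A0}
For some $K_0>0$, every $\phi\in\tilde W^1_2(\Omega)$ satisfies $\|\phi\|_{L_{2^*}(\Omega)}\le K_0\|D\phi\|_{L_2(\Omega)}$.
\end{assumption}

\begin{assumption}\label{A1}
There are $R_0\in(0,1]$ and $A_0>0$ with the following property, for both $\cL$ and $\cL^*$.
Suppose that $x_0\in\Omega$, $0<R<\min\{R_0,\dist(x_0,\partial\Omega)\}$, and $(u,p)\in W^1_2(B_R(x_0))^d\times L_2(B_R(x_0))$ is a weak solution of
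$$
\Div u=0,\quad\cL u+\nabla p=f\quad\text{in }B_R(x_0)
$$
with $f$ bounded.
Then $u$ has a version that is continuous on $\overline{B_{R/2}(x_0)}$, and
$$
\|u\|_{L_\infty(B_{R/2}(x_0))}\le A_0\big(R^{-d/2}\|u\|_{L_2(B_R(x_0))}+R^2\|f\|_{L_\infty(B_R(x_0))}\big).
$$
\end{assumption}

Point values of such solutions always refer to the continuous version.
We write
$$
\rho_y=\min\{R_0,\dist(y,\partial\Omega)\}.
$$

\begin{theorem}\label{T1}
Under Assumptions \ref{A0} and \ref{A1}, there are Green functions $(G,\Pi)$ of $\cL$ and $(G^*,\Pi^*)$ of $\cL^*$ such that $G(\cdot,y)$ and $G^*(\cdot,y)$ are continuous in $\Omega\setminus\{y\}$ for each $y\in\Omega$, and
\begin{equation}\label{sym}
G(x,y)=G^*(y,x)^\top\quad\text{for all }x,y\in\Omega,\ x\ne y.
\end{equation}
We have
\begin{equation}\label{pt}
|G(x,y)|\le C|x-y|^{2-d}\quad\text{if }0<|x-y|<\rho_y/2.
\end{equation}
Moreover, with $\rho=\rho_y$, the following hold for all $y\in\Omega$ and $0<R<\rho$:
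\begin{enumerate}[$i)$]
\item $\|G(\cdot,y)\|_{L_{2^*}(\Omega\setminus B_R(y))}+\|DG(\cdot,y)\|_{L_2(\Omega\setminus B_R(y))}\le CR^{1-d/2}$;
\item $\|\Pi(\cdot,y)\|_{L_2(\Omega\setminus B_R(y))}\le CR^{1-d/2}$;
\item $|\{x\in\Omega:|G(x,y)|>t\}|\le Ct^{-d/(d-2)}$ for $t>\rho^{2-d}$;
\item $|\{x\in\Omega:|D_xG(x,y)|>t\}|\le Ct^{-d/(d-1)}$ for $t>\rho^{1-d}$;
\item $|\{x\in\Omega:|\Pi(x,y)|>t\}|\le Ct^{-d/(d-1)}$ for $t>\rho^{1-d}$;
\item $\|G(\cdot,y)\|_{L_q(\Omega_R(y))}\le C_qR^{2-d+d/q}$ for $1\le q<d/(d-2)$;
\item $\|DG(\cdot,y)\|_{L_q(\Omega_R(y))}\le C_qR^{1-d+d/q}$ for $1\le q<d/(d-1)$;
\item $\|\Pi(\cdot,y)\|_{L_q(\Omega_R(y))}\le C_qR^{1-d+d/q}$ for $1\le q<d/(d-1)$.
\end{enumerate}
Here $C=C(d,\lambda,K_0,A_0)$ and $C_q=C_q(d,\lambda,K_0,A_0,q)$.
\end{theorem}

For estimates up to the boundary we add one more hypothesis, with the same $R_0$.

\begin{assumption}\label{A2}
There is $A_1>0$ with the following property, for both $(\cL,\cB)$ and $(\cL^*,\cB^*)$.
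Suppose that $x_0\in\partial\Omega$, $0<R<R_0$, and $(u,p)\in W^1_2(\Omega_R(x_0))^d\times L_2(\Omega_R(x_0))$ is a weak solution of
$$
\Div u=0,\quad\cL u+\nabla p=f\quad\text{in }\Omega_R(x_0),\qquad
\cB u+p\nu=0\quad\text{on }\partial\Omega\cap B_R(x_0)
$$
with $f$ bounded.
Then
$$
\|u\|_{L_\infty(\Omega_{R/2}(x_0))}\le A_1\big(R^{-d/2}\|u\|_{L_2(\Omega_R(x_0))}+R^2\|f\|_{L_\infty(\Omega_R(x_0))}\big).
$$
\end{assumption}

The test functions for this local problem are the $\phi\in W^1_2(\Omega_R(x_0))^d$ that vanish on $\Omega\cap\partial B_R(x_0)$.
Extended by zero, they belong to $W^1_2(\Omega)^d$.
Hence a solution of $P(F)$ with $F=0$ in $\Omega_R(x_0)$ solves the local problem with the constant right-hand side $-(f)_\Omega$.

\begin{theorem}\label{T2}
Under Assumptions \ref{A0}, \ref{A1}, and \ref{A2}, the Green function of Theorem \ref{T1} satisfies
\begin{equation}\label{gpt}
|G(x,y)|\le C\min\{|x-y|,R_0\}^{2-d}\quad\text{for all }x,y\in\Omega,\ x\ne y,
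\end{equation}
and the estimates $i)$--$viii)$ hold with $\rho=R_0$ for every $y\in\Omega$.
Here $C$ depends only on $d,\lambda,K_0,A_0,A_1$, and $C_q$ only on these and $q$.
\end{theorem}

\begin{remark}\label{R1}
Theorems \ref{T1} and \ref{T2} contain the two main theorems of \cite{CDK}, with three improvements.
In \cite{CDK}, the identity \eqref{sym} is obtained for $x$ outside a null set depending on $y$, and for all $x\ne y$ only when a modulus of continuity is assumed.
The global estimates $i)$--$viii)$ are obtained there under the extra condition $|B_R(x_0)\setminus\Omega|\ge\theta R^d$ for $x_0\in\partial\Omega$ and $0<R<R_0$.
Finally, the constants in the global estimates there depend on a lower bound for $|\Omega|$.
For classes of coefficients and domains that satisfy the assumptions, see the appendix of \cite{CDK}.
\end{remark}

\section{Auxiliary results}\label{S3}

The first lemma is the usual saddle point argument (cf.\ \cite{Br} and \cite[Section 3]{CDK}).

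\begin{lemma}\label{L1}
Under Assumption \ref{A0}, each of the problems $P(F)$ and $P^*(F)$ has a solution $(u,p)$ with
$$
\|u\|_{L_{2^*}(\Omega)}+\|Du\|_{L_2(\Omega)}+\|p\|_{L_2(\Omega)}\le C(d,\lambda,K_0)\|F\|.
$$
\end{lemma}

\begin{proof}
It is enough to consider $P(F)$.
By Assumption \ref{A0}, $V=\tilde W^1_2(\Omega)^d$ is a Hilbert space with norm $\|D\phi\|_{L_2(\Omega)}$, and
$$
\Lambda(\phi)=\int_\Omega(-f\cdot\phi+f_\alpha\cdot D_\alpha\phi)\,dx
$$
is a functional on $V$ of norm at most $C\|F\|$.

Extend $h\in L_2(\Omega)$ by zero and define $w$ by $\hat w(\xi)=-i\xi|\xi|^{-2}\hat h(\xi)$.
Since $\hat h\in L_2\cap L_\infty$ and $d\ge3$, we have $w\in W^1_2(\bR^d)^d$, $\Div w=h$, and $\|Dw\|_{L_2(\bR^d)}=\|h\|_{L_2(\Omega)}$.
Thus $Eh=w|_\Omega-(w)_\Omega$ defines a linear map $E:L_2(\Omega)\to V$ of norm at most $1$ with $\Div Eh=h$.

The Lax--Milgram theorem in $V_0=\{\phi\in V:\Div\phi=0\}$ gives $u\in Eg+V_0$ such that $\Lambda-a(u,\cdot)$ vanishes on $V_0$ and $\|Du\|_{L_2(\Omega)}\le C\|F\|$.
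The Riesz theorem gives $p$ with $\|p\|_{L_2(\Omega)}\le C\|F\|$ and
$$
\int_\Omega ph\,dx=\Lambda(Eh)-a(u,Eh)\quad\text{for all }h\in L_2(\Omega).
$$
For $\phi\in V$ we have $\phi-E\Div\phi\in V_0$, so $\Lambda(\phi)-a(u,\phi)=\int_\Omega p\Div\phi\,dx$.
This is \eqref{weak} for $\phi\in V$, and both sides of \eqref{weak} vanish for constant $\phi$.
The $L_{2^*}$ bound follows from Assumption \ref{A0}.
\end{proof}

The second lemma, also standard (cf.\ \cite{HK,CDK}), reduces the list of estimates in our theorems to its first two entries.

\begin{lemma}\label{L2}
Let $y\in\Omega$, $\rho,m,M>0$, and $1\le s<\infty$ with $ms>d$.
Suppose that
$$
\|h\|_{L_s(\Omega\setminus B_R(y))}\le MR^{d/s-m}\quad\text{for }0<R<\rho.
$$
Then, with $C=C(d,s,M)$ and $C_q=C_q(d,m,s,M,q)$,
\begin{align*}
|\{x\in\Omega:|h(x)|>t\}|&\le Ct^{-d/m}&&\text{for }t>\rho^{-m},\\
\|h\|_{L_q(\Omega_R(y))}&\le C_qR^{d/q-m}&&\text{for }0<R<\rho,\ 1\le q<d/m.
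\end{align*}
In particular, for any $\rho>0$, the estimates $i)$ and $ii)$ for $0<R<\rho$ imply $iii)$--$viii)$.
\end{lemma}

\begin{proof}
Chebyshev's inequality outside $B_R(y)$, with $R=t^{-1/m}$, gives
$$
|\{|h|>t\}|\le|B_R|+t^{-s}M^sR^{d-ms}=(|B_1|+M^s)\,t^{-d/m}.
$$
Next let $R_j=2^{-j}R$.
Since $q<d/m<s$, H\"older's inequality on the sets $\Omega_{R_j}(y)\setminus B_{R_{j+1}}(y)$ gives
$$
\|h\|_{L_q(\Omega_R(y))}\le\sum_{j\ge0}|B_{R_j}|^{1/q-1/s}MR_{j+1}^{d/s-m}\le C_qR^{d/q-m}.
$$
For the last assertion, take $(s,m)=(2^*,d-2)$ for $G$ and $(s,m)=(2,d-1)$ for $DG$ and $\Pi$.
In both cases $d/s-m=1-d/2<0$.
\end{proof}

\section{Approximated Green functions}\label{S4}

In this section Assumptions \ref{A0} and \ref{A1} are in force, and $C=C(d,\lambda,K_0,A_0)$.
We fix $y\in\Omega$ and $k\in\{1,\dots,d\}$, and denote by $e_k$ the $k$-th unit vector.

\begin{lemma}[Mean value formula]\label{L3}
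For $0<r<\rho_y$ there is $\psi_r\in L_2(\Omega)^d$, vanishing outside $B_r(y)$, such that
\begin{equation}\label{psi}
\|\psi_r\|_{L_2(\Omega)}\le A_0r^{-d/2},\qquad\int_\Omega\psi_r\,dx=e_k,
\end{equation}
and
\begin{equation}\label{mv}
u^k(y)=\int_{B_r(y)}\psi_r\cdot u\,dx
\end{equation}
whenever $(u,p)\in W^1_2(B_r(y))^d\times L_2(B_r(y))$ solves $\Div u=0$, $\cL^*u+\nabla p=c$ in $B_r(y)$ for some constant vector $c$.
\end{lemma}

\begin{proof}
These velocities $u$ form a linear subspace $S$ of $L_2(B_r(y))^d$.
Replacing $p$ by $p-c\cdot x$ makes $c=0$ without changing $u$.
Hence Assumption \ref{A1} gives
$$
|u^k(y)|\le A_0r^{-d/2}\|u\|_{L_2(B_r(y))}\quad\text{for all }u\in S.
$$
The Riesz theorem in the closure of $S$ provides $\psi_r$ satisfying \eqref{mv} and the bound in \eqref{psi}.
Constant vectors belong to $S$, so \eqref{mv} yields $\int\psi_r\,dx=e_k$.
\end{proof}

The kernels $\psi_r$ approximate the Dirac mass.
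Indeed, \eqref{psi} shows that for any $u\in L_2(\Omega)^d$,
\begin{equation}\label{leb}
\bigg|\int_\Omega\psi_r\cdot u\,dx-u^k(y)\bigg|\le A_0r^{-d/2}\|u-u(y)\|_{L_2(B_r(y))}.
\end{equation}
The right-hand side tends to zero with $r$ if $u$ is continuous at $y$.
By the Lebesgue differentiation theorem, it also does so for a.e.\ $y$ in general.

We define the \emph{approximated Green function} $(v_r,\pi_r)$ as the solution of $P(-\psi_r,0,0)$ given by Lemma \ref{L1}.
Thus $(v_r)_\Omega=0$, $\Div v_r=0$, and
\begin{equation}\label{app}
a(v_r,\phi)+\int_\Omega\pi_r\Div\phi\,dx=\int_\Omega\psi_r\cdot\phi\,dx-(\phi^k)_\Omega
\quad\text{for all }\phi\in W^1_2(\Omega)^d.
\end{equation}
By H\"older's inequality and \eqref{psi}, $\|\psi_r\|_{L_{2_*}(\Omega)}\le Cr^{1-d/2}$.
Therefore
\begin{equation}\label{en}
\|v_r\|_{L_{2^*}(\Omega)}+\|Dv_r\|_{L_2(\Omega)}+\|\pi_r\|_{L_2(\Omega)}\le Cr^{1-d/2}.
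\end{equation}

Let $(u,p)$ solve $P^*(F)$, where $F=(f,f_\alpha,g)$.
Testing this problem with $v_r$ and taking $\phi=u$ in \eqref{app}, we find
\begin{equation}\label{dual}
\int_\Omega\psi_r\cdot u\,dx=\int_\Omega\big(-f\cdot v_r+f_\alpha\cdot D_\alpha v_r+g\pi_r\big)\,dx.
\end{equation}
If $F$ vanishes in $B_r(y)$, then \eqref{mv} applies with $c=-(f)_\Omega$, and so
\begin{equation}\label{rep}
u^k(y)=\int_{\Omega\setminus B_r(y)}\big(-f\cdot v_r+f_\alpha\cdot D_\alpha v_r+g\pi_r\big)\,dx.
\end{equation}
The left-hand side does not involve $r$, and this gives the key fact.

\begin{lemma}\label{L4}
If $0<s<r<\rho_y$, then $(v_s,\pi_s)=(v_r,\pi_r)$ a.e.\ in $\Omega\setminus B_r(y)$.
\end{lemma}

\begin{proof}
Let $f=v_s-v_r$ and $g=\pi_r-\pi_s$ in $\Omega\setminus B_r(y)$, let both be zero in $B_r(y)$, and let $(u,p)$ solve $P^*(f,0,g)$.
Formula \eqref{rep} holds for both radii $r$ and $s$.
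Subtracting the two identities, we get
\[
0=\int_{\Omega\setminus B_r(y)}\big(|v_r-v_s|^2+|\pi_r-\pi_s|^2\big)\,dx.\qedhere
\]
\end{proof}

\section{Proofs of main theorems}\label{S5}

We keep the notation of Section \ref{S4}, in which the dependence of $\psi_r$, $v_r$, and $\pi_r$ on $y$ and $k$ is suppressed.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Construction.}
Let $r/2\le s<r<\rho_y$.
By Lemma \ref{L4}, the functions $v_r-v_s$, $D(v_r-v_s)$, and $\pi_r-\pi_s$ vanish a.e.\ outside $B_r(y)$.
H\"older's inequality, \eqref{en}, and $r\le1$ then give
$$
\|v_r-v_s\|_{W^1_1(\Omega)}+\|\pi_r-\pi_s\|_{L_1(\Omega)}\le Cr.
$$
Summing over the radii $r,r/2,r/4,\dots$ extends this bound to all $0<s<r$.
So we may define
\begin{equation}\label{lim}
\big(G^{\cdot k}(\cdot,y),\Pi^k(\cdot,y)\big)=\lim_{r\to0}(v_r,\pi_r)\quad\text{in }\tilde W^1_1(\Omega)^d\times L_1(\Omega).
\end{equation}
By Lemma \ref{L4} again,
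\begin{equation}\label{eq}
\big(G^{\cdot k}(\cdot,y),\Pi^k(\cdot,y)\big)=(v_r,\pi_r)\quad\text{a.e.\ in }\Omega\setminus B_r(y),\qquad0<r<\rho_y.
\end{equation}
In $\Omega\setminus\overline{B_r(y)}$ we have $\cL v_r+\nabla\pi_r=e_k/|\Omega|$, so $v_r$ is continuous there by Assumption \ref{A1}.
Hence $G(\cdot,y)$ has a version that is continuous in $\Omega\setminus\{y\}$, and we choose it.

\emph{Properties $(a)$--$(c)$ and estimates $i)$--$viii)$.}
Property $(a)$ follows from \eqref{lim} and \eqref{eq}.
Letting $r\to0$ in $\Div v_r=0$ and in \eqref{app}, and using \eqref{leb} and \eqref{lim}, we obtain $(b)$.
Letting $r\to0$ in \eqref{dual} gives $(c)$ in the same way.
Estimates $i)$ and $ii)$ are \eqref{en} and \eqref{eq} with $r=R$, and Lemma \ref{L2} gives the others.
Exchanging $\cL$ and $\cL^*$ produces $(G^*,\Pi^*)$.

\emph{Symmetry and the pointwise bound.}
Let $x,y\in\Omega$ be distinct, and put
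$$
r=\tfrac12\min\{|x-y|,\rho_x,\rho_y\},
$$
so that $B_r(x)$ and $B_r(y)$ are disjoint.
Let $\psi_r^*$ and $(v_r^*,\pi_r^*)$ be the objects of Section \ref{S4} with $\cL$ and $\cL^*$ exchanged, for the pole $x$ and an index $\ell$.
The pair $(v_r^*,\pi_r^*)$ solves $P^*(-\psi_r^*,0,0)$, whose data vanish in $B_r(y)$, so \eqref{rep} applies to it.
The pair $(v_r,\pi_r)$ solves the system for $\cL$ in $B_r(x)$ with a constant right-hand side, so the mean value formula with kernel $\psi_r^*$ applies to it.
These two facts and \eqref{eq} give
$$
(G^*)^{k\ell}(y,x)=(v_r^*)^k(y)=\int_\Omega\psi_r^*\cdot v_r\,dz=v_r^\ell(x)=G^{\ell k}(x,y).
$$
This proves \eqref{sym}, and it also shows that
$$
|G^{\ell k}(x,y)|\le\|\psi_r^*\|_{L_{2_*}(\Omega)}\|v_r\|_{L_{2^*}(\Omega)}\le Cr^{2-d}.
$$
If $|x-y|<\rho_y/2$, then $\rho_x\ge\rho_y-|x-y|>|x-y|$.
In that case $r=|x-y|/2$, and we obtain \eqref{pt}.
\end{proof}

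\begin{proof}[Proof of Theorem \ref{T2}]
Now $C$ may also depend on $A_1$.
Let $0<R<R_0$.
Assumption \ref{A2}, applied to $u=e_1$, $p=0$ at any boundary point, gives
\begin{equation}\label{vol}
|\Omega|\ge A_1^{-2}R^d.
\end{equation}
Next, if $z\in\Omega$ and $(u,p)$ solves $P(F)$ or $P^*(F)$ with $F=(f,f_\alpha,g)$ vanishing in $\Omega_R(z)$, then
\begin{equation}\label{loc}
|u(z)|\le C\big(R^{1-d/2}\|u\|_{L_{2^*}(\Omega_R(z))}+R^2|(f)_\Omega|\big).
\end{equation}
To see this when $\dist(z,\partial\Omega)>R/4$, use Assumption \ref{A1} in $B_{R/4}(z)$.
Otherwise take $z_0\in\partial\Omega$ with $|z-z_0|\le R/4$, and use Assumption \ref{A2} in $\Omega_{3R/4}(z_0)\subset\Omega_R(z)$, noting that $z\in\Omega_{3R/8}(z_0)$ and that $u$ is continuous at $z$.
In either case, H\"older's inequality completes the proof of \eqref{loc}.

\emph{Estimates $i)$--$viii)$.}
Let $y\in\Omega$, let $F$ be any data vanishing in $\Omega_R(y)$, and let $(u,p)$ be the solution of $P^*(F)$ from Lemma \ref{L1}.
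By H\"older's inequality and \eqref{vol},
$$
|(f)_\Omega|\le|\Omega|^{-1/2_*}\|f\|_{L_{2_*}(\Omega)}\le CR^{-1-d/2}\|F\|.
$$
So \eqref{loc} and Lemma \ref{L1} give $|u(y)|\le CR^{1-d/2}\|F\|$.
By \eqref{rep} and \eqref{eq} with any $r<\min\{R,\rho_y\}$, this implies
$$
\bigg|\int_{\Omega\setminus B_R(y)}\big(-f\cdot G^{\cdot k}(\cdot,y)+f_\alpha\cdot D_\alpha G^{\cdot k}(\cdot,y)+g\,\Pi^k(\cdot,y)\big)\,dx\bigg|\le CR^{1-d/2}\|F\|.
$$
Since $f$, $f_\alpha$, and $g$ are arbitrary on $\Omega\setminus B_R(y)$, duality yields $i)$ and $ii)$ for all $0<R<R_0$.
Lemma \ref{L2} with $\rho=R_0$ gives the others.

\emph{The pointwise bound.}
For distinct $x,y\in\Omega$, put $R=\frac12\min\{|x-y|,R_0\}$ and take $r<\min\{R,\rho_y\}$.
Then $\Omega_R(x)\subset\Omega\setminus B_R(y)$, so $\psi_r$ vanishes in $\Omega_R(x)$.
We apply \eqref{loc} to $(v_r,\pi_r)$ at $z=x$.
With \eqref{eq}, estimate $i)$, and \eqref{vol}, we get
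$$
|G^{\cdot k}(x,y)|\le C\big(R^{1-d/2}\|G(\cdot,y)\|_{L_{2^*}(\Omega\setminus B_R(y))}+R^2|\Omega|^{-1}\big)\le CR^{2-d},
$$
which is \eqref{gpt}.
\end{proof}

\begin{remark}
For every pole $y$, the pair constructed here agrees a.e.\ with the one in \cite{CDK}.
That pair is a weak limit of solutions of \eqref{app} with $|B_r|^{-1}\chi_{B_r(y)}e_k$ in place of $\psi_r$.
Identity \eqref{dual} holds for this source too.
Hence both pairs satisfy the formula of Definition \ref{D1} $(c)$ at the point $y$ itself, for all bounded $f$ and $g$ vanishing near $y$, where $(u,p)$ solves $P^*(f,0,g)$.
This determines them a.e.\ in $\Omega$.
\end{remark}

\end{document}
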